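\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{hyperref}\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\half}{\tfrac12}

\title{\bf The para--Bannai--Ito Hamiltonian as a Dunkl shift operator and a short proof of its Scarf~I limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the number $N+1$ of sites grows, the eigenvectors of the persymmetric para--Bannai--Ito
Jacobi matrix converge to the little $-1$ Jacobi functions. Beaulac, Cramp\'e, Labriet, Morey,
Rivera Valladares and Vinet proved this by transforming explicit ${}_4F_3$ series. We give a
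short proof that uses no hypergeometric series. A change of sign exchanges the two sublattices
of the spectrum. On one of them, a diagonal change of basis turns the matrix into an operator
that is triangular on polynomials, depends polynomially on the mesh $h=2/N$, and is the little
$-1$ Jacobi operator at $h=0$. The theorem follows on both halves of the lattice, with an error
$O(N^{-1})$. We also obtain convergence in $L^2$, norm resolvent convergence to the Scarf~I
supercharge, and the limits of the eigenvectors in the other parity classes.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

An $XX$ spin chain carrying a single excitation is governed by a Jacobi matrix $J$, which can be
diagonalized in closed form when its entries come from a known family of orthogonal polynomials.
The para families, orthogonal on two interlaced lattices, arose in this setting \cite{VZ}.
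Beaulac, Cramp\'e, Labriet, Morey, Rivera Valladares and Vinet have recently let the number of
sites tend to infinity in three such chains \cite{PKcont,PRcont,Scarf}. For the
para--Bannai--Ito polynomials of \cite{PBI} they arrive at the supersymmetric Scarf~I system with
reflections of \cite{PVZ}. Their convergence theorem \cite[Prop.~1]{Scarf} states that the
eigenvectors of fixed level, stripped of a sign of period four, tend to the little $-1$ Jacobi
functions of \cite{VZm1}.

Their proof, the only one known to us, writes each component as a combination of two ${}_4F_3$
series. One sublattice of the spectrum requires Whipple's transformation, and the limits are
recognized, in four cases, through a connection formula and four contiguous relations. Yet $J$
and the limiting functions are each specified by a single operator, which suggests a question:
\emph{can the limit be read off the recurrence without solving it?} Three observations show that
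it can.

First, the two sublattices pose the same problem. Alternating the signs of the components of an
eigenvector and reversing the grid parameter $b$ takes one sublattice to the other.

Second, there is a coordinate $\zeta$ on the sites in which the two neighbours of $\zeta$ are
always $h-\zeta$ and $-h-\zeta$, where $h=2/N$. After division by one explicit eigenvector, the
recurrence is then a single equation for a function of $\zeta$, with no distinction between even
and odd sites.

Third, the operator $L_h$ of this equation is triangular on polynomials, with distinct diagonal
entries that do not depend on $h$. Its eigenpolynomials are therefore polynomial in $h$ as well,
and their limit is found by setting $h=0$.

These ideas have antecedents. Dividing a Jacobi matrix by its ground state to make it triangular
on polynomials is the method of Odake and Sasaki \cite{OS}; we apply it with an eigenvector from
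the middle of the spectrum. The operator $L_h$ is one of the Dunkl shift operators of Tsujimoto,
Vinet and Zhedanov, who showed that these preserve degrees and degenerate to the $-1$ Jacobi
operators \cite[\S\S2, 11]{TVZ}; see also \cite{VZbig}. The closest work besides \cite{Scarf} is
\cite[\S5.4]{Para}, where the para--Bannai--Ito polynomials are expressed on each sublattice
through Bannai--Ito polynomials, starting from the difference equation in the spectral variable.
Our formula \eqref{eq:exact} may be regarded as a dual form of that result. From \cite{Scarf} we
borrow the scaling and the evaluation of the profile by Gamma functions. That paper also notes
that the profile is an eigenvector, that the grid has the symmetry used below, and that the
matrix has it at $b=0$. Castillo and Gordillo-N\'u\~nez \cite{CG} derive the orthogonality
functionals of the para families from a structural equation, and contest some assertions in this
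series of preprints. No result of the works named in this paragraph is assumed here.

The whole proof is in \S\S\ref{sec:chain}--\ref{sec:limit}. Section~\ref{sec:chain} rewrites the
matrix and exchanges the sublattices, \S\ref{sec:dunkl} finds the eigenvectors at finite $N$, and
\S\ref{sec:limit} states the theorem and takes the limit. It relies on two published facts only:
the eigenvalue equation of the little $-1$ Jacobi polynomials and the asymptotics of a ratio of
Gamma functions. Sections~\ref{sec:norm} and~\ref{sec:parity} are supplements on convergence in
norm and on the other parity classes, and \S\ref{sec:compare} compares the two proofs.

\section{The para--Bannai--Ito matrix}
\label{sec:chain}

Fix $\mu\ge0$ and $|b|<1$, and let $N=2j+1$ with $j$ even. At the persymmetric point, that is,
for $\alpha=\half$ and $a=-(j+1)-2\mu$ in \cite[\S4.1]{PBI}, the recurrence coefficients are
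\begin{equation}
\label{eq:rec}
B_n=\frac{b-N-1-2\mu}{4}-A_n-C_n,\qquad U_n=A_{n-1}C_n,
\end{equation}
\begin{equation}
\label{eq:AC}
(-4A_n,\,-4C_n)=
\begin{cases}
\Big(N-n+2\mu,\ \ n\,\dfrac{n-j-1-b}{n-j-1}\Big), & n\text{ even},\\[10pt]
\Big((N-n)\,\dfrac{n-j+b}{n-j},\ \ n+2\mu\Big), & n\text{ odd}.
\end{cases}
\end{equation}
The Hamiltonian $J$ is the symmetric tridiagonal matrix on the sites $n=0,\dots,N$ with
$J_{nn}=B_n$ and $J_{n-1,n}=\sqrt{U_n}$. The orthonormal polynomials are defined by $p_{-1}=0$,
$p_0=1$ and $\lambda p_n=\sqrt{U_{n+1}}\,p_{n+1}+B_np_n+\sqrt{U_n}\,p_{n-1}$. Hence $Jv=\lambda v$
implies $v_n=v_0\,p_n(\lambda)$.

\paragraph{The grid.}
The eigenvalues, which we shall recover along the way, are
\begin{equation}
\label{eq:grid}
\lambda_{\ell,\epsilon}=-\frac14+\epsilon\,(-1)^\ell\,\frac{2\ell+1+2\mu+\epsilon b}{4},
\qquad \ell=0,\dots,j,\quad \epsilon=\pm1 .
\end{equation}
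The integer $\ell$ is the \emph{level}. The signs $\epsilon=+1$ and $\epsilon=-1$ label the
\emph{even} and the \emph{odd sublattice}; in the numbering of \cite{PBI,Scarf},
$\lambda_{\ell,+}=x_{2(j-\ell)}$ and $\lambda_{\ell,-}=x_{2\ell+1}$.

\paragraph{The two neighbours of a site.}
Write $n'=n+(-1)^n$ and $n''=n-(-1)^n$ for the neighbours of $n$; the second is absent when
$n=0$ or $N$. Let $k_n$ be whichever of $n$ and $N-n$ is even, so that
\begin{equation}
\label{eq:k}
k_{n'}=N-1-k_n,\qquad k_{n''}=N+1-k_n,\qquad k_{N-n}=k_n ,
\end{equation}
and put
\begin{equation}
\label{eq:FG}
F_n=k_n+1+2\mu,\qquad G_n=k_n\Big(1+\frac{b}{j+1-k_n}\Big).
\end{equation}
Since $j+1-k_n$ is odd, these numbers are positive, apart from $G_0=G_N=0$. The pair
\eqref{eq:AC} equals $(F_{n'},G_n)$ for even $n$ and $(G_n,F_{n'})$ for odd $n$. As
$F_n+F_{n'}=N+1+4\mu$, the entries of $J$ are, for both parities of $n$,
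\begin{equation}
\label{eq:entries}
4J_{nn}=2\mu+b-F_n+G_n,\qquad 4J_{nn'}=\sqrt{F_nF_{n'}},\qquad 4J_{nn''}=\sqrt{G_nG_{n''}} .
\end{equation}

\paragraph{Exchanging the sublattices.}
Let $c_0=(b-1)/4$. By \eqref{eq:k}--\eqref{eq:entries},
\[
4(J_{nn}-c_0)=\frac{k_n\,b}{j+1-k_n},\qquad
G_nG_{n''}=k_nk_{n''}\Big(1-\frac{b^2}{(j+1-k_n)^2}\Big),
\]
and $F_n$ does not involve $b$. The diagonal of $J-c_0$ is thus odd in $b$, and its other entries
are even in $b$. Conjugation by $\operatorname{diag}((-1)^n)$ therefore takes $J-c_0$ at $b$ to
$-(J-c_0)$ at $-b$. By \eqref{eq:grid}, the value of $\lambda_{\ell,-}-c_0$ at $b$ is likewise
that of $-(\lambda_{\ell,+}-c_0)$ at $-b$. Hence
\begin{equation}
\label{eq:exchange}
p_n(\lambda_{\ell,-})\big|_{b}=(-1)^n\,p_n(\lambda_{\ell,+})\big|_{-b},
\end{equation}
and it is enough to study the even sublattice, for all $|b|<1$.

\section{The recurrence as a Dunkl shift equation}
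\label{sec:dunkl}

\paragraph{The folded coordinate.}
Set $h=2/N$ and $\zeta_n=1-hk_n$. This coordinate takes $j+1$ distinct values in $[-1,1]$, each
at a pair of sites $n$, $N-n$. With $\zeta=\zeta_n$, equations \eqref{eq:k} and \eqref{eq:FG}
become
\begin{equation}
\label{eq:zeta}
\zeta_{n'}=h-\zeta,\quad \zeta_{n''}=-h-\zeta,\qquad
F_n=\frac{1-\zeta}{h}+2\mu+1,\quad G_n=\frac{1-\zeta}{h}+b\,\frac{1-\zeta}{\zeta+h/2}.
\end{equation}

\paragraph{The change of basis.}
Define the \emph{profile} $g$ by $g_0=1$ and
\begin{equation}
\label{eq:g}
\sqrt{F_{n'}}\;g_{n'}=\sqrt{F_n}\;g_n,\qquad \sqrt{G_{n''}}\;g_{n''}=-\sqrt{G_n}\;g_n .
\end{equation}
Each relation is symmetric in its two sites. There is thus one condition per bond, and $g$ is
well defined and nowhere zero. By \eqref{eq:entries}, $4J_{nn'}g_{n'}=F_ng_n$ and
$4J_{nn''}g_{n''}=-G_ng_n$. So if $f$ is a polynomial and $v_n=g_nf(\zeta_n)$, then
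\begin{equation}
\label{eq:intertwine}
\begin{aligned}
\big((2\mu+b-4J)\,v\big)_n
&=g_n\Big(F_n\big[f(\zeta_n)-f(h-\zeta_n)\big]-G_n\big[f(\zeta_n)-f(-h-\zeta_n)\big]\Big)\\
&=g_n\,(L_hf)(\zeta_n).
\end{aligned}
\end{equation}
This includes the two end sites, where $G_n=0$. By \eqref{eq:zeta}, the operator $L_h$ is
\begin{equation}
\label{eq:Lh}
\begin{aligned}
L_hf(\zeta)={}&(1-\zeta)\,\frac{f(-\zeta-h)-f(-\zeta+h)}{h}
+(2\mu+1)\big[f(\zeta)-f(h-\zeta)\big]\\
&-b\,(1-\zeta)\,\frac{f(\zeta)-f(-\zeta-h)}{\zeta+h/2}.
\end{aligned}
\end{equation}

\paragraph{Triangularity.}
In both quotients of \eqref{eq:Lh} the numerator vanishes with the denominator. For $f=\zeta^r$
with $r\ge1$, they are therefore homogeneous polynomials of degree $r-1$ in $(\zeta,h)$, whose
coefficients of $\zeta^{r-1}$ are $2r(-1)^r$ and $1-(-1)^r$ respectively. Also $L_h1=0$. It
follows that
\begin{equation}
\label{eq:omega}
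L_h\zeta^r=\omega_r\,\zeta^r+(\text{lower powers of }\zeta),\qquad
\omega_r=\begin{cases}-2r,& r\text{ even},\\ 2(r+2\mu+b+1),& r\text{ odd},\end{cases}
\end{equation}
all the coefficients being polynomials in $h$. The $\omega_r$ do not depend on $h$. They are
distinct, because those of even index are $\le0$ and decrease, while those of odd index are $>0$
and increase. For every $h$, including $h=0$, there is thus exactly one monic polynomial
$f_{\ell,h}$ of degree $\ell$ with $L_hf_{\ell,h}=\omega_\ell f_{\ell,h}$. By the
Cayley--Hamilton theorem on the polynomials of degree at most $\ell$, it is
\begin{equation}
\label{eq:f}
f_{\ell,h}=\Big(\prod_{r=0}^{\ell-1}\frac{L_h-\omega_r}{\omega_\ell-\omega_r}\Big)\,\zeta^\ell .
\end{equation}
In particular, $f_{\ell,h}(\zeta)$ is a polynomial in the two variables $\zeta$ and $h$.

\paragraph{The eigenvectors at finite $N$.}
Let $\ell\le j$. The vector $v_n=g_nf_{\ell,h}(\zeta_n)$ is not zero, since $f_{\ell,h}$ cannot
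vanish at $j+1$ points. By \eqref{eq:intertwine}, it is an eigenvector of $J$ with eigenvalue
$\frac14(2\mu+b-\omega_\ell)=\lambda_{\ell,+}$. Its first component is $f_{\ell,h}(1)$, so that
$f_{\ell,h}(1)\neq0$ and
\begin{equation}
\label{eq:exact}
p_n(\lambda_{\ell,+})=g_n\,\frac{f_{\ell,h}(\zeta_n)}{f_{\ell,h}(1)},\qquad n=0,\dots,N .
\end{equation}

\paragraph{The mirror.}
The reversal $n\mapsto N-n$ preserves $F_n$, $G_n$, $\zeta_n$ and the two kinds of bond. The
vector $(g_{N-n})$ therefore also satisfies \eqref{eq:g}, and is proportional to $g$. The two
are equal, because $j'=N-j$ gives $g_{N-j}=g_j$. From \eqref{eq:exact} and \eqref{eq:exchange} we
conclude that
\begin{equation}
\label{eq:mirror}
p_{N-n}(\lambda_{\ell,\epsilon})=\epsilon\,p_n(\lambda_{\ell,\epsilon}).
\end{equation}
We have found $j+1$ eigenvectors of each mirror parity, with distinct eigenvalues within each
parity, so \eqref{eq:grid} is the whole spectrum.

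\section{The continuum limit taken on the operator}
\label{sec:limit}

Place the site $n$ at the point $\xi_n=\arcsin(2n/N-1)$ of $[-\frac\pi2,\frac\pi2]$. Then
$\xi_{N-n}=-\xi_n$ and $\zeta_{2m}=\sin(-\xi_{2m})$. The following statement contains
\cite[Prop.~1]{Scarf} and adds a rate of convergence. The functions $\Psi$ are defined in
\eqref{eq:Psi} below.

\begin{proposition}
\label{prop:conv}
Fix $\mu\ge0$, $|b|<1$, a level $\ell\ge0$ and a sublattice $\epsilon=\pm1$. For $N=2j+1$ with
$j\ge\ell$ even, and for $m=0,\dots,j$, set
\[
\tilde\varphi_m=(\cos\xi_{2m})^{1/2}(-1)^m\,p_{2m}(\lambda_{\ell,\epsilon}),\qquad
\tilde\chi_m=(\cos\xi_{2m+1})^{1/2}(-1)^m\,p_{2m+1}(\lambda_{\ell,\epsilon}).
\]
Then $\tilde\chi_{j-m}=\epsilon\,\tilde\varphi_m$. Moreover, there are constants $\gamma_N\neq0$,
independent of $m$, such that for every compact $K\subset(-\frac\pi2,0)\cup(0,\frac\pi2)$, as
$N\to\infty$,
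\begin{align*}
\sup_{m:\ \xi_{2m}\in K}\big|\gamma_N\,\tilde\varphi_m-\Psi_{\ell;\,\epsilon b,\,2\mu}(-\xi_{2m})\big|&=O(N^{-1}),\\
\sup_{m:\ \xi_{2m+1}\in K}\big|\gamma_N\,\tilde\chi_m-\epsilon\,\Psi_{\ell;\,\epsilon b,\,2\mu}(\xi_{2m+1})\big|&=O(N^{-1}).
\end{align*}
\end{proposition}

\paragraph{The limiting functions.}
The little $-1$ Jacobi polynomials $P_\ell^{(b,2\mu)}$, taken monic, are the orthogonal
polynomials of the weight
\[
w(\zeta)=|\zeta|^{b}\,(1-\zeta)^{\mu-\frac12}(1+\zeta)^{\mu+\frac12},\qquad -1<\zeta<1 .
\]
By \cite[\S2]{VZm1} they are eigenfunctions, with the eigenvalues $\omega_\ell$ of
\eqref{eq:omega}, of the operator
\begin{equation}
\label{eq:L0}
L_0f(\zeta)=-2(1-\zeta)f'(-\zeta)+\Big(2\mu+b+1-\frac b\zeta\Big)\big[f(\zeta)-f(-\zeta)\big].
\end{equation}
The little $-1$ Jacobi functions are
\begin{equation}
\label{eq:Psi}
\begin{aligned}
\Psi_{\ell;\,b,\,2\mu}(x)&=\big(w(\sin x)\cos x\big)^{1/2}\,P_\ell^{(b,2\mu)}(\sin x)\\
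&=|\sin x|^{b/2}(\cos x)^{\mu}(1+\sin x)^{1/2}\,P_\ell^{(b,2\mu)}(\sin x).
\end{aligned}
\end{equation}

\paragraph{The polynomial factor.}
At $h=0$ the first quotient in \eqref{eq:Lh} is $-2f'(-\zeta)$, and \eqref{eq:Lh} is exactly
\eqref{eq:L0}. By uniqueness, $f_{\ell,0}=P_\ell^{(b,2\mu)}$. Since $f_{\ell,h}(\zeta)$ is a
polynomial in $\zeta$ and $h$,
\begin{equation}
\label{eq:polylimit}
f_{\ell,h}(\zeta)=P_\ell^{(b,2\mu)}(\zeta)+O(N^{-1})\qquad\text{uniformly on }[-1,1].
\end{equation}

\paragraph{The profile.}
By \eqref{eq:g}, $g_{2m}$ has the sign $(-1)^m$, and
\begin{equation}
\label{eq:ratio}
\frac{g_{2m+2}^2}{g_{2m}^2}=\frac{F_{2m}\,G_{2m+1}}{F_{2m+1}\,G_{2m+2}}
=\frac{m+\mu+\frac12}{m+1}\cdot\frac{j-m}{j-m+\mu+\frac12}\cdot\frac{2m+1-j+b}{2m+1-j-b}.
\end{equation}
Put $d=|m-\frac j2|$. Then, for $m=0,\dots,j$ and with $\kappa_N>0$ independent of $m$,
\begin{equation}
\label{eq:gamma}
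g_{2m}^2=\kappa_N\;\frac{\Gamma(m+\mu+\frac12)}{\Gamma(m+1)}\cdot
\frac{\Gamma(j-m+\mu+\frac32)}{\Gamma(j-m+1)}\cdot
\frac{\Gamma(d+\frac{1+b}2)}{\Gamma(d+\frac{1-b}2)} .
\end{equation}
Indeed, under $m\to m+1$ the three quotients are multiplied by the three factors of
\eqref{eq:ratio}; for the last one this holds both when $m<\frac j2$ and when $m\ge\frac j2$.
With $\zeta=\zeta_{2m}$, the numbers $m$, $j-m$ and $d$ are within $\half$ of
$\frac N4(1-\zeta)$, $\frac N4(1+\zeta)$ and $\frac N4|\zeta|$. For fixed $s,t$ one has
$\Gamma(y+s)/\Gamma(y+t)=y^{s-t}(1+O(y^{-1}))$ as $y\to\infty$ \cite[\S5.11(iii)]{DLMF}. Hence,
with $c_N=\kappa_N(N/4)^{2\mu+b}$,
\begin{equation}
\label{eq:profile}
g_{2m}^2=c_N\,w(\zeta_{2m})\,\big(1+O(N^{-1})\big),
\end{equation}
uniformly while $\zeta_{2m}$ stays away from $0$ and $\pm1$.

\paragraph{End of the proof.}
Let $\epsilon=+1$ and $\gamma_N=c_N^{-1/2}f_{\ell,h}(1)$. For $\xi_{2m}\in K$, equations
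\eqref{eq:exact}, \eqref{eq:polylimit} and \eqref{eq:profile} give
\[
\gamma_N\,\tilde\varphi_m=\big(c_N^{-1}g_{2m}^2\cos\xi_{2m}\big)^{1/2}f_{\ell,h}(\zeta_{2m})
=\Psi_{\ell;\,b,\,2\mu}(-\xi_{2m})+O(N^{-1}).
\]
By \eqref{eq:exchange}, the $\tilde\varphi_m$ for $\epsilon=-1$ are those for $\epsilon=+1$ with
$b$ replaced by $-b$, so the first estimate holds on both sublattices. Since $j$ is even,
\eqref{eq:mirror} reads $\tilde\chi_{j-m}=\epsilon\,\tilde\varphi_m$. The second estimate is then
the first one for the compact set $-K$. Proposition~\ref{prop:conv} is proved. \qed

\section{Convergence in norm and the supercharge}
\label{sec:norm}

Formula \eqref{eq:gamma} holds at every even site, so it also controls the centre and the two
walls. Fix $\epsilon$, and let $\psi_\ell$ be $\Psi_{\ell;\epsilon b,2\mu}$ divided by its norm
in $L^2(-\frac\pi2,\frac\pi2)$. The $\psi_\ell$ form an orthonormal basis, because polynomials
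are dense for a weight on a bounded interval. By \cite[\S4]{PVZ} they are eigenfunctions of the
supercharge
\[
\Qs_\epsilon=-\frac\epsilon2\Big(\partial_x-\frac{\mu}{\cos x}\Big)\R+\frac{b}{4\sin x},
\qquad \R f(x)=f(-x),
\]
with the eigenvalues $\lambda_{\ell,\epsilon}+\frac14$. As in \cite{Scarf}, $\Qs_\epsilon$ stands
for the self--adjoint operator that is diagonal in this basis.

Cut $(-1,1)$ into equal intervals $I_0,\dots,I_j$, numbered from right to left; the closure of
$I_m$ contains $\zeta_{2m}$. On the space of vectors with $v_{N-n}=\epsilon v_n$, define an
isometry $V_N$ into $L^2(-\frac\pi2,\frac\pi2)$ by
\[
(V_Nv)(x)=\sqrt{(j+1)\cos x}\;(-1)^m\,v_{2m}\qquad\text{for }\sin x\in I_m .
\]

\begin{proposition}
\label{prop:norm}
Let $e_\ell$ be the unit eigenvector of $J$ with eigenvalue $\lambda_{\ell,\epsilon}$ and
positive first component. Then $V_Ne_\ell\to\psi_\ell$ in $L^2$. For every continuous function
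$\phi$ on $\mathbb R$ that vanishes at infinity,
\[
\big\|V_N\,\phi(J+\tfrac14)\,V_N^*-\phi(\Qs_\epsilon)\big\|\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
For the first claim we may take $\epsilon=+1$, by \eqref{eq:exchange}. For $\zeta\in I_m$ we have
$1-\zeta\le4(m+1)/N$ and $|\zeta|\le4(d+1)/N$. So \eqref{eq:gamma} gives, with $C$ and $C'$
independent of $m$ and $N$,
\[
\frac{g_{2m}^2}{c_N}\le C\Big(\frac{m+1}{N}\Big)^{\mu-\frac12}\Big(\frac{j-m+1}{N}\Big)^{\mu+\frac12}
\Big(\frac{d+1}{N}\Big)^{b}\le C'\,(1-\zeta)^{-1/2}\,|\zeta|^{-|b|},
\]
and the right side is integrable. By \eqref{eq:polylimit}, \eqref{eq:profile} and dominated
convergence, the step function equal to $c_N^{-1/2}|g_{2m}|\,f_{\ell,h}(\zeta_{2m})$ on $I_m$
tends to $w^{1/2}P_\ell^{(b,2\mu)}$ in $L^2(d\zeta)$. Put $\zeta=\sin x$ and normalize. This
gives $V_Ne_\ell\to\psi_\ell$, the sign being fixed by
$f_{\ell,h}(1)\to P_\ell^{(b,2\mu)}(1)>0$.

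The two operators of the second claim are sums of the orthogonal projections on the $V_Ne_\ell$
and on the $\psi_\ell$, with the same coefficients $\phi(\lambda_{\ell,\epsilon}+\frac14)$. Each
projection converges in norm. In either sum, the terms with $\ell>\ell_0$ add up to an operator
of norm at most $\sup_{\ell>\ell_0}|\phi(\lambda_{\ell,\epsilon}+\frac14)|$, which tends to $0$
as $\ell_0\to\infty$.
\end{proof}

\begin{remark}
The step functions above are orthogonal for different $\ell$, being images of eigenvectors of a
symmetric matrix. Their limits show that the eigenpolynomials $f_{\ell,0}$ of $L_0$ are
orthogonal for $w$. The fact quoted from \cite{VZm1} in \S\ref{sec:limit} is thus itself a
consequence of \S\ref{sec:dunkl} and \eqref{eq:gamma}.
\end{remark}

\section{The remaining parity classes}
\label{sec:parity}

Limits for the three other classes are obtained in \cite[\S6]{Scarf} by returning to the
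hypergeometric series. Here one class needs only new values of $F_n$ and $G_n$, and the other two
follow from Proposition~\ref{prop:conv}.

\paragraph{Odd $j$.}
For $N=2j+1$ with $j$ odd, the pair $(-4A_n,-4C_n)$ of \cite[App.~B]{PBI} is again $(F_{n'},G_n)$
or $(G_n,F_{n'})$ according as $n$ is even or odd, now with
\[
F_n=(k_n+1+2\mu)\Big(1+\frac{b}{j-k_n}\Big),\qquad G_n=k_n .
\]
Here $F_n+F_{n'}=N+1+4\mu-2b$, so \eqref{eq:entries} and \eqref{eq:intertwine} hold with $2\mu-b$
in place of $2\mu+b$. The diagonal of $J-c_0$ is still odd in $b$, and the other entries are
still even. The last term of \eqref{eq:Lh} is replaced by
\[
+\,b\,\big(1-\zeta+(2\mu+1)h\big)\,\frac{f(\zeta)-f(h-\zeta)}{\zeta-h/2},
\]
which gives \eqref{eq:omega} and \eqref{eq:L0} with $b\to-b$. The last factor of \eqref{eq:ratio}
becomes $(2m-j-b)/(2m-j+b)$, which gives \eqref{eq:gamma} with $b\to-b$ and
$d=|m-\frac{j+1}2|$. Finally $N-j=j''$, so that $g_{N-n}=-g_n$; in the relation between
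$\tilde\chi_{j-m}$ and $\tilde\varphi_m$ this sign cancels against $(-1)^j$.
Proposition~\ref{prop:conv} therefore holds for odd $j$, with $b$ replaced by $-b$ in
$\lambda_{\ell,\epsilon}$ and in $\Psi$.

\paragraph{An odd number of sites.}
Keep $N=2j+1$ and take $j$ even; for odd $j$, replace $b$ by $-b$ in the limits. Let
$\lambda_*=\frac14(b-N-1-2\mu)$ and
\[
(Dv)_n=\sqrt{-A_n}\;v_n+\sqrt{-C_{n+1}}\;v_{n+1},\qquad n=0,\dots,2j .
\]
By \eqref{eq:rec}, $J=\lambda_*+D^TD$. The matrix $J'=\lambda_*+DD^T$ has the diagonal entries
$\lambda_*-A_n-C_{n+1}$ and the couplings $\sqrt{A_nC_n}$. It is the para--Bannai--Ito matrix on
$2j+1$ sites, the two families being related by a Christoffel transformation \cite{PBI}. If
$p=(p_n(\lambda_{\ell,\epsilon}))$ and $\ell<j$, then $\lambda_{\ell,\epsilon}\neq\lambda_*$, and
$Dp$ is an eigenvector of $J'$ with the same eigenvalue.

Write $x=\xi_n$, $\sigma=\sin x$ and $P=P_\ell^{(\epsilon b,2\mu)}$. For $x\in K$ we have
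$-4A_n=\frac N2(1-\sigma)+O(1)$ and $-4C_{n+1}=\frac N2(1+\sigma)+O(1)$.
Proposition~\ref{prop:conv} then gives, with an error $O(N^{-1})$,
\[
\gamma_N\sqrt{\frac{8\cos x}{N}}\;(-1)^m(Dp)_n\ \approx\ |\sigma|^{\epsilon b/2}\times
\begin{cases}
(\cos x)^{\mu}\,E_0(\sigma), & n=2m,\\
(\cos x)^{\mu+1}\,E_1(\sigma), & n=2m+1,
\end{cases}
\]
where
\[
E_0(\sigma)=(1-\sigma)P(-\sigma)+\epsilon\,(1+\sigma)P(\sigma),\qquad
E_1(\sigma)=\epsilon\,P(\sigma)-P(-\sigma).
\]
For $i=0,1$, the polynomial $E_i$ has degree at most $\ell+1-i$ and parity $(-1)^i\epsilon$. The
orthogonality of $P$ makes it orthogonal to all polynomials of degree less than $\ell-i$ for the
even weight $|\sigma|^{\epsilon b}(1-\sigma^2)^{\mu+i-\frac12}$. So $E_i$ is a multiple of the
orthogonal polynomial of degree $M-i$ for that weight, where $M\in\{\ell,\ell+1\}$ is determined
by $(-1)^M=\epsilon$; also $E_0(1)=2\epsilon P(1)\ne0$, and $E_1=0$ if $M=0$. Such a polynomial is
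a Jacobi polynomial in $\cos2x$, multiplied by $\sigma$ when its degree is odd. The limits are
therefore the P\"oschl--Teller functions found in \cite[\S6]{Scarf}.

\section{Comparison: the two proofs}
\label{sec:compare}

The table sets the steps of the proof of Proposition~\ref{prop:conv} against those of
\cite[\S4 and App.~A]{Scarf}. The only step they share is the asymptotics of the profile.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
 & proof of \cite{Scarf} & present proof\\
\midrule
input from \cite{PBI} & recurrence, grid, ${}_4F_3$ series, Geronimus relation & recurrence\\
odd sublattice & Whipple's transformation, second computation & change of sign \eqref{eq:exchange}\\
passage to the limit & termwise, with a Geronimus coefficient & $h=0$ in \eqref{eq:Lh}\\
recognizing the limit & connection formula, four contiguous relations & uniqueness in \eqref{eq:f}\\
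mirror signs & interlacing of zeros and of sublattices & $g_{N-n}=g_n$\\
cases & two sublattices, two arms each & one\\
\bottomrule
\end{tabular}
\end{center}

\section{Conclusion}
\label{sec:concl}

The Dunkl operator of the Scarf~I limit is already present at finite $N$. On the vectors of
either mirror parity, the para--Bannai--Ito matrix is, up to a diagonal change of basis and an
affine map, the operator $L_h$ with parameter $\pm b$. Every eigenvector is consequently a fixed
profile times an eigenpolynomial of $L_h$. As $N\to\infty$, the square of the profile tends to the
little $-1$ Jacobi weight and $L_h$ tends to the little $-1$ Jacobi operator, and these two limits
make up the convergence theorem of \cite{Scarf}.

\end{document}
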